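# Adams operators of every colour as boundedly many satellites

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aiston wrote the $m$th Adams operator of the fundamental colour as a combination of $m$ knots in the HOMFLY skein of the solid torus. She asked for a cabling formula for other colours. We give explicit formulas for all colours, one of which reduces to hers term by term. We then prove that, on all decorations of degree at most $r$, the $m$th Adams operator is a combination of knot satellite operators whose number is bounded independently of $m$. The proof uses a spanning theorem: knots with a single colour $\lambda$ span the whole skein in every winding number divisible by $|\lambda|$.

## 1. Introduction

### Notation

Put $\mathbb K=\mathbb Q(a,q)$, $\{n\}=q^n-q^{-n}$, $z=\{1\}$ and $[n]=\{n\}/z$. We use the framed HOMFLY skein over $\mathbb K$. A positive crossing minus a negative crossing is $z$ times the smoothing, a positive curl is $a$, and a trivial circle is $(a-a^{-1})/z$. In Aiston's notation, $s=q$, $v=a^{-1}$ and $x=1$. Her variable $x$ is restored by rescaling each diagram according to its writhe.

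Let $\mathcal C$ be the skein of the solid torus and $\mathcal C^{[w]}$ the span of links of winding number $w$. Let $H_r$ be the Hecke algebra and $\mathrm{cl}:H_r\to\mathcal C$ the closure map. Put $\mathcal C_r=\mathrm{cl}(H_r)$ and $\mathcal C_{\le r}=\bigoplus_{j\le r}\mathcal C_j$.

The algebra $\mathcal C_+=\bigoplus_r\mathcal C_r$ is the ring of symmetric functions. The Schur function $s_\lambda$ is the closure of a primitive idempotent $\epsilon_\lambda\in H_{|\lambda|}$ [AM, L]. The *Adams operator* $\psi_m$ is the $\mathbb K$-algebra endomorphism of $\mathcal C_+$ given on power sums by $p_k\mapsto p_{mk}$.

All links are framed and oriented. For a knot $K$ in the solid torus, $K*Q$ denotes $K$ decorated by $Q\in\mathcal C$, and $Q\mapsto K*Q$ is its *satellite operator*. For a link $\mathcal L$, the notation $\mathcal L*s_\lambda$ means that every component is decorated by $s_\lambda$.

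Fix a meridian disc $D$. An *$m$-pattern* is a knot meeting $D$ transversally in exactly $m$ points, all positively. For $t$ coprime to $m$, let $T_{m,t}$ be the torus knot with $m$ longitudes and $t$ meridians, framed by the torus. It is the closure of $(\sigma_1\cdots\sigma_{m-1})^t$ with $t$ additional curls, and is an $m$-pattern.

Finally, $c(\nu)$ is the sum of the contents of the boxes of $\nu$, and $\Pi(n)$ is the number of partitions of size at most $n$.

### Previously known results

The main theorem of Aiston [A] is

$$[m]\,\psi_m(s_{(1)})=\sum_{i=1}^m\mathrm{cl}\big(\sigma_{m-1}^{-1}\cdots\sigma_i^{-1}\sigma_{i-1}\cdots\sigma_1\big).\tag{1}$$

Thus, on $\mathcal C_1$, the operator $\psi_m$ is a combination of $m$ satellite operators of $m$-patterns. Aiston asked whether $\psi_m(s_\lambda)$ is a combination of cabling patterns coloured by $\lambda$. She found that the braids in (1) already fail for $m=2$ and $\lambda=(1,1)$.

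Morton [M1, M2] gave a skein proof of (1) and related power sums to Jucys–Murphy elements. Morton and Manchón [MM] obtained further expansions of $p_m$. Gorsky and Wedrich [GW] evaluated all Coxeter braids and recovered (1).

The shortest expression comes from the commutation relation of Morton and Samuelson [MS]. It writes $\{m\}p_m$ as a difference of two closed two-component braids, and hence as a combination of four knots.

These formulas for $\psi_m$ concern the fundamental colour. For higher colours, the Rosso–Jones formula [RJ, MM] goes in the opposite direction, expressing cables through Adams operators. One can also expand $s_\lambda$ in power sums and apply (1) to each factor, but this does not give $\lambda$-coloured patterns. I know of no treatment of Aiston's question for general $\lambda$.

### New results

The main theorem extends (1) to all colours and removes the dependence of the number of terms on $m$.

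**Theorem 1.** For $r\ge1$ put

$$C(r)=2r^3(r+1)\,\Pi(2r^3)^2\,\Pi(r)^2=\exp O(r^{3/2}).$$

For every $m\ge1$ there are at most $C(r)$ $m$-patterns $K_i$, and scalars $f_i\in\mathbb K$, such that

$$\psi_m(Q)=\sum_i f_i\,K_i*Q\qquad\text{for all }Q\in\mathcal C_{\le r}.$$

These patterns need not be closed braids. If the number of terms may grow with $m$, there are explicit formulas using only closed braids. Let $L_1=1$ and $L_{i+1}=\sigma_iL_i\sigma_i$ be the Jucys–Murphy braids.

**Theorem 2.** Let $m,r\ge1$.

(i) Put $n=mr$, $\kappa=\sigma_1\cdots\sigma_{n-1}$ and $\gamma_k=\prod_{j=1}^k[1-(j-1)m]/[jm]$. For every $h\in H_r\subset H_n$,

$$\psi_m(\mathrm{cl}\,h)=\sum_{\substack{k_1+\dots+k_n=r\\ k_i\ge0}}\gamma_{k_1}\cdots\gamma_{k_n}\;\mathrm{cl}\big(L_1^{k_1}\cdots L_n^{k_n}\,h\,\kappa^{-r}\big).$$

For $r=1$ this is (1), term by term.

(ii) Let $S$ be any set of $r(mr-1)+1$ integers coprime to $m$. For every $Q\in\mathcal C_r$,

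$$\psi_m(Q)=\sum_{t\in S}a^{-rt}\Bigg(\prod_{t'\in S\setminus\{t\}}\frac{[t']}{[t'-t]}\Bigg)\,T_{m,t}*Q .$$

Part (ii), an elementary inversion of the Rosso–Jones formula, answers Aiston's question with connected cables. Torus knots alone cannot give Theorem 1 (see Proposition 10). For that theorem we determine which operators can be built from satellites at all.

**Theorem 3.** Let $k\in\mathbb Z$.

(i) For every nonempty partition $\lambda$, the elements $K*s_\lambda$, with $K$ a knot of winding number $k$, span $\mathcal C^{[k|\lambda|]}$.

(ii) A linear map $\Phi:\mathcal C_{\le r}\to\mathcal C$ is a linear combination of satellite operators of knots of winding number $k$ if and only if $\Phi(1)\in\mathbb K$ and $\Phi(\mathcal C_j)\subset\mathcal C^{[kj]}$ for $1\le j\le r$.

Section 6 gives lower bounds.

## 2. Results used

We use standard facts about symmetric functions [Mac], together with the following results. Write $\langle\cdot\rangle$ for evaluation in $S^3$, with the solid torus embedded in the standard way.

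**(R1) Idempotents and evaluations** [AM, L, M1]. The coefficients of $\epsilon_\lambda$ lie in $\mathbb Q(q)$ and are regular at $q=1$, where $\epsilon_\lambda$ becomes a Young idempotent. Moreover,

$$\langle p_k\rangle=\frac{a^k-a^{-k}}{\{k\}},\qquad \langle s_\lambda\rangle=\prod_{\square\in\lambda}\frac{aq^{c(\square)}-a^{-1}q^{-c(\square)}}{\{\mathrm{hook}(\square)\}}.$$

**(R2) The Rosso–Jones formula** [RJ, MM]. If $Q\in\mathcal C_r$ and $\psi_m(Q)=\sum_\nu b_\nu s_\nu$, then

$$T_{m,t}*Q=a^{rt}\sum_\nu b_\nu\,q^{2tc(\nu)/m}s_\nu .$$

**(R3) Meridians** [M1]. For $F\in\mathcal C$, let $\varphi(F):\mathcal C\to\mathcal C$ encircle a link by a positive meridian decorated by $F$. Then $\varphi$ is an algebra homomorphism, and for $h\in H_n$,

$$\varphi(p_k)\,\mathrm{cl}(h)=\mathrm{cl}\Big(\big(\langle p_k\rangle+a^k\{k\}(L_1^k+\dots+L_n^k)\big)h\Big).$$

**(R4) The torus** [MS, Theorem 1]. The skein algebra of the boundary torus acts on $\mathcal C$, with the left factor of a product placed outermost. Use coordinates (longitude, meridian). For primitive $x\in\mathbb Z^2$ and $k\geq 1$, let $P_{kx}$ be the curve $x$ decorated by $p_k$. Then

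$$[P_y,P_x]=\{\det(x,y)\}\,P_{x+y}.$$

The order in the bracket reflects our coordinates. It can be checked by applying $[P_{(0,1)},P_{(1,0)}]$ to the empty link and using (R3). The proof of (R4) uses (1), so we are not giving an independent proof of Aiston's theorem.

**(R5) The skein category** [T, KM]; see also [Br]. The additive idempotent completion of the HOMFLY tangle category over $\mathbb K$ is a semisimple ribbon category, generated by one strand $X$. It has the following properties.

- $\operatorname{End}(X^{\otimes n})=H_n$, with basis the positive permutation braids.
- The simple objects $V_{\alpha,\beta}$ are indexed by pairs of partitions and have endomorphism ring $\mathbb K$. The object $V_\lambda=V_{\lambda,\emptyset}$ is the image of $\epsilon_\lambda$.
- The summands of $X^{\otimes i}\otimes X^{*\otimes j}$ are the $V_{\alpha,\beta}$ with $i-|\alpha|=j-|\beta|\ge0$.
- The twist on $V_{\alpha,\beta}$ is $a^{|\alpha|+|\beta|}q^{2c(\alpha)+2c(\beta)}$. This is the usual Casimir eigenvalue for $U_q(\mathfrak{gl}_N)$, with $a=q^N$.

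Closure is defined on every endomorphism space and satisfies $\mathrm{cl}(fg)=\mathrm{cl}(gf)$.

## 3. The explicit formulas

Fix $m\ge1$. For $x\neq0$ and $F\in\mathcal C_+$, let $F^x$ be the image of $F$ under the algebra homomorphism $p_k\mapsto P_{kx}$. Acting on the empty link $1$, we have

$$Q^{(m,0)}\cdot1=\psi_m(Q),\qquad Q^{(m,-1)}\cdot1=T_{m,-1}*Q.$$

Also, $F^{(0,1)}$ acts as $\varphi(F)$. Define $E_n\in\mathcal C_n$ by

$$E(u)=\sum_{n\ge0}E_nu^n=\exp\sum_{k\ge1}\frac{(-1)^{k-1}p_ku^k}{k\{km\}}.$$

For $m=1$ this is the skein dilogarithm. The idea of conjugating by it comes from Hu, Schrader and Zaslow [HSZ].

**Lemma 4.** Suppose $\det(x,y)=m$ and $Q\in\mathcal C_r$. Then $E(u)^y\,Q^x\,(E(u)^y)^{-1}$ is a polynomial in $u$ of degree at most $r$, and its coefficient of $u^r$ is $Q^{x+y}$.

*Proof.* Fix $n\ge1$, and let $\Sigma$ be the shift $P_{nx+jy}\mapsto P_{nx+(j+1)y}$. By (R4), $\operatorname{ad}P_{ky}$ acts on these elements as $\{knm\}\Sigma^k$. Since

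$$\frac{\{knm\}}{\{km\}}=\sum_{i=1}^nq^{km(n+1-2i)},$$

conjugation by $E(u)^y$ sends $P_{nx}$ to

$$\prod_{i=1}^n\big(1+q^{m(n+1-2i)}u\Sigma\big)\,P_{nx}.$$

This has degree $n$ in $u$ and top coefficient $P_{n(x+y)}$. Conjugation is multiplicative, and products of power sums of total degree $r$ span $\mathcal C_r$. ∎

Take $x=(m,-1)$ and $y=(0,1)$, and let the polynomial in Lemma 4 act on the empty link. Since $\varphi(F)1=\langle F\rangle$, we obtain

$$\varphi(E(u))\,(T_{m,-1}*Q)=\langle E(u)\rangle\sum_{j=0}^rZ_j(Q)\,u^j,\qquad Z_r(Q)=\psi_m(Q),\tag{2}$$

for certain $Z_j(Q)\in\mathcal C$.

### Proof of Theorem 2(i)

The $r$-parallel of $T_{m,-1}$ is the $(mr,-r)$ torus link with the torus framing. This is the closure of $\kappa^{-r}$ with $r$ negative curls. Hence

$$T_{m,-1}*\mathrm{cl}(h)=a^{-r}\,\mathrm{cl}(h\kappa^{-r}).$$

By (R3), $\varphi(E(u))/\langle E(u)\rangle$ acts on closures of elements of $H_n$ by inserting $\prod_i\Gamma(auL_i)$, where

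$$\Gamma(u)=\exp\sum_{k\ge1}\frac{(-1)^{k-1}\{k\}}{k\{km\}}u^k .$$

Taking logarithms shows that

$$(1+q^{-1}u)\,\Gamma(q^mu)=(1+qu)\,\Gamma(q^{-m}u).$$

So the coefficients of $\Gamma$ satisfy $\{km\}\Gamma_k=\{1-(k-1)m\}\Gamma_{k-1}$, which gives $\Gamma_k=\gamma_k$. Divide (2) by $\langle E(u)\rangle$ and take the coefficient of $u^r$. This is the stated formula.

For $r=1$ it reads $[m]p_m=\sum_i\mathrm{cl}(\kappa^{-1}L_i)$. Put $\kappa_i=\sigma_1\cdots\sigma_{i-1}$. Since $L_i$ commutes with $\kappa_{i-1}$, we have $\kappa_i^{-1}L_i=L_{i-1}\sigma_{i-1}\kappa_{i-1}^{-1}$. Thus, for any word $w$ in $\sigma_i^{\pm1},\dots,\sigma_{m-1}^{\pm1}$,

$$\mathrm{cl}(w\,\kappa_i^{-1}L_i)=\mathrm{cl}(w\,\sigma_{i-1}\,\kappa_{i-1}^{-1}L_{i-1}).$$

Start with $w=\sigma_{m-1}^{-1}\cdots\sigma_i^{-1}$ and iterate. This identifies $\mathrm{cl}(\kappa^{-1}L_i)$ with the $i$th term of (1). ∎

### Proof of Theorem 2(ii)

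Put $d=r(mr-1)$, and suppose $s_\nu$ occurs in $\psi_m(Q)$. By the Murnaghan–Nakayama rule, $\nu$ is a union of ribbons whose lengths are multiples of $m$. Its contents therefore split into $r$ runs of $m$ consecutive integers.

It follows that $j=2c(\nu)/m$ is an integer with $j\equiv r(m-1)\equiv d\pmod 2$. Also $|j|\le d$, since $|c(\nu)|\le\binom{mr}{2}$. So $Y^{j+d}$ is a polynomial in $Y^2$ of degree at most $d$. Lagrange interpolation at the $d+1$ points $Y=q^t$, $t\in S$, gives

$$Y^j=\sum_{t\in S}q^{tj}\prod_{t'\ne t}\frac{Yq^{-t'}-Y^{-1}q^{t'}}{\{t-t'\}}.$$

Put $Y=1$, multiply by $b_\nu s_\nu$, sum over $\nu$, and apply (R2). ∎

### One cable and one meridian

For Theorem 1 we need a version of (2) in which the meridian decoration involves only degrees divisible by $r$.

**Proposition 5.** For all $m,r\ge1$ there is $\omega\in\bigoplus_{k=0}^r\mathcal C_{kr}$ such that

$$\psi_m(Q)=\varphi(\omega)\,(T_{m,-1}*Q)\qquad\text{for all }Q\in\mathcal C_r .$$

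*Proof.* Put $g_n=\langle E_n\rangle$, with $g_n=0$ for $n<0$. The coefficients of $u^{kr}$ in (2) give

$$\varphi(E_{kr})(T_{m,-1}*Q)=\sum_{j=0}^r g_{kr-j}Z_j(Q),\qquad 0\le k\le r.$$

It suffices to show that the matrix $(g_{kr-j})_{0\le k,j\le r}$ is invertible, since we can then solve for $Z_r(Q)$.

Let $\chi:\mathcal C_+\to\mathbb K$ be the algebra homomorphism with

$$\chi(p_k)=\frac{a^k-a^{-k}}{\{k\}\{km\}}.$$

Then $g_n=\chi(e_n)$, where $e_n$ is the elementary symmetric function. Reverse the order of the rows and of the columns. The matrix becomes

$$\big(\chi(e_{\mu_i-i+j})\big)_{1\le i,j\le r+1},\qquad \mu_i=(r+1-i)(r-1).$$

By the dual Jacobi–Trudi identity, its determinant is $\chi(s_{\mu'})$.

Each $\chi(p_k)$ has a pole of order exactly two at $q=1$. In the power sum expansion of $s_{\mu'}$, the monomial $p_1^{|\mu|}$ has a positive coefficient, and every other monomial has fewer factors. Its contribution therefore cannot cancel, and $\chi(s_{\mu'})\ne0$. ∎

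## 4. Knots of one colour span the skein

Until Lemma 9, fix $\lambda\vdash r$ with $r\ge1$ and put $V=V_\lambda$. A *coloured tangle* is a tangle, possibly with closed components, all of whose components are coloured by $V$.

**Lemma 6.** If $W$ is a tensor product of copies of $V$ and $V^*$, then coloured tangles span $\operatorname{End}(W)$.

*Proof.* Bending the ends of strands gives an isomorphism $\operatorname{End}(W)\cong\operatorname{End}(V^{\otimes k})$ under which coloured tangles correspond. So assume $W=V^{\otimes k}$. We use the standard passage from quantum invariants to Lie algebra weight systems, as in [BN].

*Step 1: choice of $N$.* Let $\mathfrak g=\mathfrak{sl}_N(\mathbb Q)$, and let $\rho:\mathfrak g\to\operatorname{End}U$ be the irreducible representation with diagram $\lambda$. Write $s_\lambda=\sum_\mu\eta_\mu p_\mu$. Expand the formal identity

$$\operatorname{tr}_U\exp\rho(\xi)=\sum_\mu\eta_\mu\prod_i\operatorname{tr}\exp(\mu_i\xi)$$

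and use $\operatorname{tr}\xi=0$. For $j=2,3$ this gives

$$\operatorname{tr}_U\rho(\xi)^j=I_j\operatorname{tr}\xi^j,\qquad I_j=\sum_\mu\eta_\mu N^{\ell(\mu)-1}\sum_i\mu_i^j .$$

Each $I_j$ is a polynomial in $N$ with leading coefficient $r\eta_{(1^r)}>0$. Fix $N\ge\max(kr,r+1,3)$ with $I_2I_3\ne0$.

*Step 2: invariant tensors.* Identify $\mathfrak g$ with its dual by the trace form, and let $\Omega\in\mathfrak g\otimes\mathfrak g$ correspond to that form. Put

$$\tau_j(\xi_1,\dots,\xi_j)=\operatorname{tr}_U\big(\rho(\xi_1)\cdots\rho(\xi_j)\big).$$

Consider the tensors obtained from a tensor power of $\Omega$ by permuting its factors and applying forms $\tau_j$ to some groups of factors. Call their linear combinations *diagrammatic*. Diagrammatic tensors are closed under tensor products and permutations. They are also closed under contractions, because a contraction either fuses two copies of $\Omega$ into one or produces a scalar.

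We claim that every invariant tensor in $\mathfrak g^{\otimes n}$ is diagrammatic. By the first fundamental theorem [P], the invariant multilinear forms are spanned by products of forms $\operatorname{tr}(\xi_{i_1}\cdots\xi_{i_l})$ with $l\ge2$. The case $l=2$ is $\Omega$.

The form $\tau_3$ is diagrammatic and invariant, so

$$\tau_3(\xi_1,\xi_2,\xi_3)=A\operatorname{tr}(\xi_1\xi_2\xi_3)+B\operatorname{tr}(\xi_1\xi_3\xi_2).$$

Setting the arguments equal gives $A+B=I_3$. Antisymmetrising in $\xi_2,\xi_3$ gives $A-B=I_2$. Therefore

$$A\,\tau_3(\xi_1,\xi_2,\xi_3)-B\,\tau_3(\xi_1,\xi_3,\xi_2)=I_2I_3\operatorname{tr}(\xi_1\xi_2\xi_3),$$

which settles $l=3$.

For matrices $Y$ and $Y'$, contracting $\operatorname{tr}(Y\,\cdot\,)$ with $\operatorname{tr}(\,\cdot\,Y')$ over $\mathfrak g$ gives

$$\operatorname{tr}(YY')-N^{-1}\operatorname{tr}Y\operatorname{tr}Y'.$$

Taking $Y=\xi_1\cdots\xi_{l-2}$ and $Y'=\xi_{l-1}\xi_l$ proves the claim by induction on $l$.

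*Step 3: chord diagrams span.* Let $T(\mathfrak g)$ be the tensor algebra. Since $U$ is absolutely irreducible, the equivariant map

$$T(\mathfrak g)^{\otimes k}\longrightarrow\operatorname{End}(U)^{\otimes k}$$

is onto. By complete reducibility, it is onto on invariants.

By Step 2, $\operatorname{End}_{\mathfrak g}(U^{\otimes k})$ is therefore spanned by the values of chord diagrams on $k$ vertical strands and any number of circles. Here all strands and circles carry $U$, and each chord carries $\Omega$.

*Step 4: lifting.* Let $\mathcal O\subset\mathbb Q(q)$ be the ring of functions regular at $q=1$, and put

$$\mathcal R=\mathcal O\big[a^{\pm1},(a-a^{-1})/z\big].$$

Let $\pi:\mathcal R\to\mathbb Q$ be the homomorphism that first sets $a=q^N$ and then $q=1$.

The coordinates of any tangle in the permutation braid basis of $H_{kr}$ lie in $\mathcal R$. Applying $\pi$ gives an element of

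$$\mathbb QS_{kr}=\operatorname{End}_{\mathfrak g}\big((\mathbb Q^N)^{\otimes kr}\big).$$

This element is the usual tensor contraction of the tangle, with crossings read as flips, because that contraction satisfies the specialised skein relations.

Let $b\in H_{2r}$ be the positive crossing of two bundles of $r$ strands. Switch the $r^2$ crossings in one factor of $b^2$, one at a time. This writes $(b^2-1)/z$ as a sum of $r^2$ braids whose permutations are the transpositions $(i\;j)$ with $i\le r<j$. Hence

$$\Delta=\frac{b^2-1}{z}-\frac{r^2}{N}$$

specialises to the action of $\Omega$ on the two bundles.

Given a chord diagram, draw a coloured tangle in which the strands through the two ends of each chord run side by side, and insert $\Delta$ there. The result is a $\mathbb K$-linear combination of coloured tangles. By (R1) and the preceding paragraph, its coordinates lie in $\mathcal R$, and it specialises to the value of the chord diagram.

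Put $d=\dim\operatorname{End}_{\mathfrak g}(U^{\otimes k})$. Choose $d$ chord diagrams with linearly independent values. Their lifts are linearly independent over $\mathbb K$, since a $d\times d$ minor has nonzero image under $\pi$. Finally, $\dim\operatorname{End}(V^{\otimes k})=d$, because both dimensions are the sum of the squares of the Schur coefficients of $s_\lambda^k$. So the lifts form a basis. ∎

**Lemma 7.** Let $\mathcal L$ be a link with $l\ge1$ components, transverse to $D$. Then $\mathcal L*s_\lambda$ is a linear combination of at most $(2r^3)^{l-1}$ elements $K*s_\lambda$, where each $K$ is a knot agreeing with $\mathcal L$ near $D$.

*Proof.* The twist $\theta$ of $V\otimes V^*$ is a coloured tangle consisting of two through strands. By (R5) it is diagonalisable, and its eigenvalues have the form $a^{2j}q^{2c}$ with $0\le j\le r$ and $|c|\le j(j-1)$. There are at most $2r^3$ such values.

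The eigenvalue $1$ occurs only on the trivial summand, which has multiplicity one. So the projection onto that summand is a polynomial in $\theta$ of degree less than $2r^3$. The same holds for the cap–cup tangle

$$V\otimes V^*\to\mathbf 1\to V\otimes V^*,$$

which is a multiple of the projection.

Join two distinct components of $\mathcal L$ by a band that avoids $D$ and is compatible with the orientations. Near the band, $\mathcal L$ is the cap–cup tangle, with the cap on one component and the cup on the other. Replace it by the polynomial in $\theta$. In each of the at most $2r^3$ resulting terms, the two components have become one. Induct on $l$. ∎

**Proposition 8.** Coloured knots of winding number $k$ span $\mathcal C^{[kr]}$. If $0\le k\le r$, then $\mathcal C_{kr}$ lies in the span of at most $\Pi(2r^3)^2$ of them.

*Proof.* Rotating the solid torus so as to reverse its core, we may assume $k\ge0$. By duality and the Pieri rule,

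$$\dim\operatorname{Hom}(X\otimes X^*,V\otimes V^*)=\dim\operatorname{End}(V\otimes X)\ge2.$$

Now $X\otimes X^*=\mathbf 1\oplus V_{(1),(1)}$, and $\mathbf 1$ occurs exactly once in $V\otimes V^*$. Hence $X\otimes X^*$ is a summand of $V\otimes V^*$.

Also, $\mathbf 1$ is a summand of $V^{\otimes k}\otimes V^{*\otimes k}$, and hence of $V^{\otimes k}\otimes X^{*\otimes kr}$. Combining these two facts, for every $l\geq 0$ the object

$$Y_l=X^{\otimes(kr+l)}\otimes X^{*\otimes l}$$

is a summand of

$$W_l=V^{\otimes k}\otimes(V\otimes V^*)^{\otimes(kr+l)}.$$

A link of winding number $kr$ is the closure of an endomorphism of some $Y_l$. By the trace property, it lies in $\mathrm{cl}(\operatorname{End}W_l)$. By Lemmas 6 and 7, this space is spanned by coloured knots of winding number $k$ that belong to it. If the empty link occurs, replace it by a multiple of the coloured trivial knot, using $\langle s_\lambda\rangle\ne0$. This proves the first assertion.

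For the second, note that $\mathcal C_{kr}\subset\mathrm{cl}(\operatorname{End}W_0)$. By semisimplicity and the trace property, the dimension of this space is at most the number of isomorphism classes of simple summands of $W_0$. These summands have

$$|\alpha|,|\beta|\le kr+kr^2\le2r^3.$$

So the dimension is at most $\Pi(2r^3)^2$. Choose a basis from the spanning set of coloured knots. ∎

This proves Theorem 3(i). The next lemma combines formulas for different colours into one formula.

**Lemma 9.** Let $\Phi:\mathcal C_{\le r}\to\mathcal C$ be linear. Let $\mathcal F$ be a family of knots in the solid torus that is closed under tying in local framed knots. Suppose each $\Phi(s_\lambda)$, $|\lambda|\le r$, is a combination of at most $n$ elements $K*s_\lambda$ with $K\in\mathcal F$. Then $\Phi$ is a combination of at most $n\,\Pi(r)^2$ satellite operators of knots in $\mathcal F$.

*Proof.* For a framed knot $J\subset S^3$, put $J(\lambda)=\langle J*s_\lambda\rangle/\langle s_\lambda\rangle$. Since $\operatorname{End}V_\lambda=\mathbb K$,

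$$(K\#J)*s_\lambda=J(\lambda)\,K*s_\lambda .$$

Connected sum shows that the functions $\lambda\mapsto J(\lambda)$ span a unital algebra of functions on the partitions of size at most $r$. We show that this algebra separates points.

Take $J=T_{2,t}$ with $t$ odd, and write $\psi_2(s_\lambda)=\sum b_\nu s_\nu$. By (R2),

$$J(\lambda)=\sum_\nu b_\nu\frac{\langle s_\nu\rangle}{\langle s_\lambda\rangle}\big(a^{|\lambda|}q^{c(\nu)}\big)^t .$$

For distinct monomials $a^iq^j$, the functions $t\mapsto(a^iq^j)^t$ on the odd integers are linearly independent, by the Vandermonde determinant. Moreover, $\psi_2(s_\lambda)$ is $s_{2\lambda}$ plus terms lower in dominance order, and $c$ is strictly increasing in that order. So the values $J(\lambda)$ determine the coefficient of the monomial with the largest $q$-exponent, namely $\langle s_{2\lambda}\rangle/\langle s_\lambda\rangle$.

By (R1), the zeros in $a$ of this ratio determine the multiset of contents of $2\lambda/\lambda$. Row $i$ contributes the contents $\lambda_i+1-i,\dots,2\lambda_i-i$. The largest content determines $\lambda_1$. After removing the contents of the first row, the largest remaining one determines $\lambda_2$, and so on. Thus $\lambda$ is determined.

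The algebra therefore contains all functions. In particular, the indicator function of $\lambda$ is a combination $\sum_j d_jJ_j(\cdot)$ with at most $\Pi(r)$ terms. If $\Phi(s_\lambda)=\sum_if_iK_i*s_\lambda$, then

$$Q\longmapsto\sum_{i,j}f_id_j\,(K_i\#J_j)*Q$$

agrees with $\Phi$ on $s_\lambda$ and kills the other Schur functions in $\mathcal C_{\le r}$. Sum over $\lambda$. ∎

*Proof of Theorem 3(ii).* The conditions are necessary because $K*1=1$ and winding numbers multiply. They are sufficient by Proposition 8 and Lemma 9, with $\mathcal F$ the family of knots of winding number $k$. ∎

## 5. Proof of Theorem 1

Let $\lambda\vdash j$ with $1\le j\le r$. By Proposition 5,

$$\psi_m(s_\lambda)=\varphi(\omega)(T_{m,-1}*s_\lambda),\qquad\omega\in\bigoplus_{k=0}^j\mathcal C_{kj}.$$

The element $\omega$ depends on $m$, but the space containing it does not. By Proposition 8, this space lies in the span of at most $(r+1)\Pi(2r^3)^2$ coloured knots $M_i*s_\lambda$. Write $\omega=\sum_if_i\,M_i*s_\lambda$.

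Place $M_i$ in a thin tubular neighbourhood of the meridian curve, disjoint from $D$. Let $\mathcal L_i$ be its union with $T_{m,-1}$. Then

$$\psi_m(s_\lambda)=\sum_if_i\,\mathcal L_i*s_\lambda .$$

Each $\mathcal L_i$ has two components and meets $D$ in exactly $m$ points, all positively. By Lemma 7, $\psi_m(s_\lambda)$ is therefore a combination of at most

$$2r^3(r+1)\Pi(2r^3)^2$$

$\lambda$-coloured $m$-patterns. For the empty partition, use $\psi_m(1)=T_{m,-1}*1$.

Tying in a local knot away from $D$ preserves the class of $m$-patterns. Lemma 9 now gives the theorem. ∎

## 6. Lower bounds

**Proposition 10.** Let $m\ge2$.

(i) Let $Q\in\mathcal C_r$ and $\psi_m(Q)=\sum b_\nu s_\nu$. The least number of elements $T_{m,t}*Q$ whose span contains $\psi_m(Q)$ is the number of distinct values of $c(\nu)$ with $b_\nu\ne0$. For $Q=s_{(1)}$ this number is $m$.

(ii) For $\lambda=(r)$ or $(1^r)$, the least number of $\lambda$-coloured closed $2$-braids whose span contains $\psi_2(s_\lambda)$ is $r+1$. They can be taken to be knots.

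(iii) No finite combination of satellite operators of knots equals $\psi_m$ on all of $\mathcal C_+$.

*Proof.* (i) For distinct integers $t_i$ and distinct integers $n_j$, the determinant $\det(q^{t_in_j})$ is nonzero. Indeed, by the rearrangement inequality, exactly one of its terms has top degree.

Let $\mathcal N$ be the set of integers $2c(\nu)/m$ with $b_\nu\ne0$. By (R2), a formula using the exponents $t\in S$ amounts to a solution of

$$\sum_{t\in S}f_t\,a^{rt}q^{tn}=1\qquad(n\in\mathcal N).$$

The determinant shows that this system is solvable when $|S|=|\mathcal N|$. Its right side is the column with exponent $0\notin S$. So the same determinant shows that it is unsolvable when $|S|<|\mathcal N|$.

For $Q=s_{(1)}$, the partitions that occur are the $m$ hooks, and their content sums are distinct.

(ii) Take $\lambda=(r)$, and use the coordinates $s_{(2r-j,j)}$ for $0\le j\le r$. By (R2) for odd $t$, and by the twist eigenvalues for even $t$,

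$$\psi_2(s_\lambda)=w=\big((-1)^j\big)_j,\qquad \mathrm{cl}(\sigma_1^t)*s_\lambda=v_t=\big((-1)^{jt}q^{tn_j}\big)_j.$$

Here $n_j=c(2r-j,j)-2c(\lambda)$ is strictly decreasing in $j$. The vectors $v_1,v_3,\dots,v_{2r+1}$ form a basis, which gives the upper bound.

For the lower bound, consider the determinant of $w$ and any $r$ distinct vectors $v_t$. Assign the exponent $0$ to $w$. If $v_0$ is absent, exactly one term has top degree. If $v_0$ is present, the top-degree terms place $w$ and $v_0$ in two adjacent rows, and their coefficients sum to $\pm2$. In both cases the determinant is nonzero.

The case $\lambda=(1^r)$ follows from the symmetry $q\mapsto-q^{-1}$. It fixes diagrams, transposes partitions, and commutes with $\psi_2$ on $\mathcal C_r$ up to the sign $(-1)^r$.

(iii) By (1), $[j]p_j$ is a sum of knots. So $\langle K*[j]p_j\rangle\in\mathbb Z[a^{\pm1},z^{\pm1}]$ for every knot $K$. However,

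$$\langle\psi_m([j]p_j)\rangle=[j]\,\frac{a^{mj}-a^{-mj}}{\{mj\}}$$

has a pole at $q=\exp(\pi\sqrt{-1}/(mj))$. In a finite formula valid for all $j$, some coefficient would have a pole at infinitely many values of $q$. This is impossible. ∎

**Example.** Put

$$B_t=\mathrm{cl}(\sigma_1^t)*s_{(1,1)},\qquad A=q^2+1+q^{-4},\qquad A'=q^2+q^{-2}+q^{-4}.$$

For odd $t$ we have

$$B_t=q^{2t}s_{(2,2)}-s_{(2,1,1)}+q^{-4t}s_{(1^4)},$$

while $\psi_2(s_{(1,1)})=s_{(2,2)}-s_{(2,1,1)}+s_{(1^4)}$. Comparing coefficients gives

$$(AA'-q^{-2})\,\psi_2(s_{(1,1)})=q^{-2}A\,B_{-1}+(A^2-A')\,B_1-B_3 .$$

Aiston [A] observed that $B_{\pm1}$ do not suffice, in agreement with Proposition 10(ii). She concluded that no combination of connected $2$-cables works. The identity above shows that one further connected cable is enough.

By Proposition 10(iii), the formula in Theorem 1 must depend on $r$. I have not determined the optimal $C(r)$, or whether closed braids suffice in Theorem 1 when $r\ge2$.
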